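\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{B^n}
\newcommand{\vol}[1]{\vert #1\vert}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ind}{\operatorname{1}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Prob}{\mathbb P}
\renewcommand{\d}{\,\mathrm{d}}

\title{Hadwiger numbers of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every compact set in $\R^d$ with non-empty interior is shown to be touched by at least $c\,d^{3/2}(2/\sqrt3)^d$ pairwise disjoint translates of itself, where $c>0$ is an absolute constant. Thus the exponential growth of translative kissing numbers does not depend on convexity. For convex bodies, a further factor $\log d$ is obtained, which gives the order of the best known lower bound for Euclidean balls.
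\end{abstract}

\maketitle

\section{Introduction}

The translative kissing number, or Hadwiger number, is a basic quantity in the theory of packings. It bounds the number of neighbors in a packing of translates and, for convex bodies, the degrees of minimum distance graphs and minimal spanning trees in normed spaces (see the survey \cite{Swanepoel}).

Let $d\ge 2$ and let $S\subset\R^d$ be a compact set with non-empty interior. Two such sets are non-overlapping if their interiors are disjoint, and they touch if, in addition, they have a common point. The Hadwiger number $H(S)$ is the supremum of the numbers of pairwise non-overlapping translates of $S$ that touch $S$. Requiring the translates to be pairwise disjoint gives the strict Hadwiger number $H'(S)\le H(S)$.

For a convex body $K\subset \R^d$, the classical bounds
\[
d^2+d\le H(K)\le 3^d-1
\]
are due to Swinnerton-Dyer \cite{SwinnertonDyer} and Hadwiger \cite{Hadwiger}. Bourgain (see \cite{FurediLoeb}) and Talata \cite{Talata} used Milman's quotient of subspace theorem to show that $H(K)$ grows exponentially with $d$, uniformly in $K$. A result of Arias-de-Reyna, Ball, and Villa \cite{ABV} gives the explicit estimate
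\begin{equation}\label{eq_ABV}
H'(K)\ge c\,\Big(\frac2{\sqrt3}\Big)^d
\end{equation}
(see \cite[Section 2]{Swanepoel}). For the Euclidean ball $B^d$, the bound of Chabauty, Shannon, and Wyner \cite{Chabauty,Shannon,Wyner} has order $d^{1/2}(2/\sqrt3)^d$. Jenssen, Joos, and Perkins \cite{JJP} gained a factor $d$, and Campos, Jenssen, Michelen, and Sahasrabudhe \cite{CJMS} proved that
\begin{equation}\label{eq_CJMS}
H(B^d)\ge (1-o(1))\sqrt{\frac{3\pi}{32}}\; d^{3/2}\log d\,\Big(\frac2{\sqrt3}\Big)^d.
\end{equation}
Schildkraut \cite{Schildkraut} extended their corresponding result on packing densities to all norms.

Without convexity the picture is different. There is no upper bound, even for Jordan regions in the plane \cite{CheongLee} (see \cite{Langi} for star-shaped disks). Lower bounds go back to Halberg, Levin, and Straus \cite{HLS} in the plane and to Smith \cite{Smith}, who showed that
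\begin{equation}\label{eq_Smith}
H(S)\ge d^2+d
\end{equation}
for every compact set with non-empty interior. To our knowledge, \eqref{eq_Smith} is the best bound known in this generality, and it has remained open whether the exponential growth found by Bourgain and Talata persists for non-convex sets.

We show that it does, and with the same base as for Euclidean balls.

\begin{theorem}\label{thm_compact}
Let $d\ge2$. For every compact set $S\subset\R^d$ with non-empty interior,
\begin{equation}\label{eq_main1}
H'(S)\ge \sqrt{\frac{\pi}{18}}\; d^{1/2}\Big(\frac2{\sqrt3}\Big)^d.
\end{equation}
Moreover,
\begin{equation}\label{eq_main2}
H'(S)\ge (1-o(1))\,\frac{\log 3}2\sqrt{\frac{\pi}{18}}\; d^{3/2}\Big(\frac2{\sqrt3}\Big)^d
\end{equation}
as $d\to\infty$, uniformly in $S$.
\end{theorem}

No regularity, symmetry or connectedness is assumed. Inequality \eqref{eq_main1} is stronger than \eqref{eq_Smith} for $d\ge 47$, and \eqref{eq_main2} improves \eqref{eq_ABV} also for convex bodies. In the convex case we reach the order of \eqref{eq_CJMS}.

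\begin{theorem}\label{thm_convex}
For every convex body $K\subset\R^d$,
\[
H'(K)\ge (1-o(1))\,\frac14\sqrt{\frac{\pi}{18}}\; d^{3/2}\log d\,\Big(\frac2{\sqrt3}\Big)^d
\]
as $d\to\infty$, uniformly in $K$.
\end{theorem}

The base $2/\sqrt3$ is not claimed to be optimal. A larger base in either theorem would improve the Euclidean bound exponentially. We do not know whether the factor $\log d$ can be obtained for all compact sets.

For the proofs, we call a finite set $X$ separated with respect to an origin-symmetric set $W$, or $W$-separated, if
\[
x-y\notin W\quad\text{ for all distinct } x,y\in X.
\]
Touching translates correspond to points of $S-S$ that lie in a set of measure zero in general, and volume estimates do not apply there directly. We therefore take for $W$ the projection of $S-S$ to a hyperplane. Each $W$-separated subset of the solid set $W$ lifts to a family of disjoint translates touching $S$ (see Section \ref{sec_lift}). The Riesz rearrangement inequality, with $\ind_W$ as its kernel, then compares $W$ with a Euclidean ball and requires nothing but measurability (see Section \ref{sec_separated}). This already gives \eqref{eq_main1}.

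The additional factors come from a theorem on independent sets in graphs with small codegrees \cite{CJMS}, which is put in a continuous form in Section \ref{sec_criterion}. We estimate codegrees for arbitrary sets by a second application of the Riesz inequality in Section \ref{sec_Borel}, and for convex bodies by thin shell estimates in Section \ref{sec_convex}. Section \ref{sec_codes} treats translates touching a second set and spherical codes in normed spaces.

\section{Preliminaries}

This section contains the facts on symmetrization, Euclidean balls, graphs and isotropic convex bodies on which the proofs rely. We work in $\R^n$, and later take $n=d-1$. We write $\vol{\cdot}$ for Lebesgue measure, $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, and $\omega_n$ for the volume of the unit ball $\B$. Logarithms are natural, and $c$ and $C$ are positive absolute constants whose values may change.

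\subsection{Symmetrization}

For a Borel set $E\subset\R^n$ of finite measure, let $E^\star$ be the centered ball of the same measure and $\ind_E$ the indicator function of $E$. The following inequality can be found in \cite{BLL}.

\begin{theorem}[Riesz]\label{thm_Riesz}
For Borel sets $E,F,W\subset\R^n$ of finite measure,
\[
\int_E\int_F \ind_W(x-y)\d x\d y\le \int_{E^\star}\int_{F^\star} \ind_{W^\star}(x-y)\d x\d y.
\]
\end{theorem}

We also need one case of the sharp Young inequality of Beckner \cite{Beckner} and Brascamp and Lieb \cite{BrascampLieb}. For non-negative $f,g,h\in L^{3/2}(\R^n)$,
\begin{equation}\label{eq_Young}
\int_{\R^n} (f*g)\,h\d x\le \Big(\frac{\sqrt3}2\Big)^n\norm{f}_{3/2}\norm{g}_{3/2}\norm{h}_{3/2}.
\end{equation}
By homogeneity, \eqref{eq_Young} remains true if Lebesgue measure is replaced by a positive multiple of it in the integral, the convolution and the norms.

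\subsection{Euclidean balls}

Let $U$ and $V$ be independent and uniformly distributed in $\B$. For $0<\theta<\pi/2$, set
\[
p_n(\theta)=\Prob\big(\norm{U-V}\le 2\sin(\theta/2)\big).
\]

\begin{lemma}\label{lem_p}
For $n\ge1$ and $0<\theta<\pi/2$,
\[
p_n(\theta)\le \frac{2\cot(\theta/2)+\tan\theta}{\sqrt{2\pi(n+1)}}\,\sin^n\theta,
\]
and the quotient of the two sides tends to $1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Set $t=2\sin(\theta/2)$. For a unit vector $e$ and $0\le r\le2$, let
\[
v(r)=\frac{\vol{\B\cap(\B+re)}}{\omega_n}=\frac{2\omega_{n-1}}{\omega_n}\int_{r/2}^1(1-u^2)^{\frac{n-1}2}\d u.
\]
Using polar coordinates and integrating by parts, we get
\[
p_n(\theta)=n\int_0^t r^{n-1}v(r)\d r=t^nv(t)+\frac{\omega_{n-1}}{\omega_n}\int_0^t r^n\Big(1-\frac{r^2}4\Big)^{\frac{n-1}2}\d r.
\]
The substitutions $u=\cos\phi$ and $r=2\sin(\phi/2)$ give
\[
p_n(\theta)=\frac{\omega_{n-1}}{\omega_n}\Big(2t^n\int_0^{(\pi-\theta)/2}\sin^n\phi\d\phi+\int_0^\theta\sin^n\phi\d\phi\Big).
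\]
For $0<\alpha<\pi/2$, we have
\[
\int_0^\alpha\sin^n\phi\d\phi=\int_0^{\sin\alpha}\frac{r^n\d r}{\sqrt{1-r^2}}\le\frac{\sin^{n+1}\alpha}{(n+1)\cos\alpha},
\]
and the log-convexity of the gamma function shows that $\omega_{n-1}/\omega_n\le\sqrt{(n+1)/(2\pi)}$. Both estimates are asymptotically sharp. Since $t\cos(\theta/2)=\sin\theta$, the lemma follows.
\end{proof}

In particular,
\begin{equation}\label{eq_p60}
\frac1{p_{d-1}(\pi/3)}\ge\sqrt{\frac{\pi}{18}}\;d^{1/2}\Big(\frac2{\sqrt3}\Big)^d
\quad\text{ and }\quad
\Big(\frac{\sqrt3}2\Big)^n\le C\sqrt n\,p_n(\pi/3).
\end{equation}

\subsection{Independent sets}

By Tur\'an's theorem, a graph with $M$ vertices and $m$ edges has an independent set of size at least $M^2/(M+2m)$. The codegree of two distinct vertices is the number of their common neighbors. The next result is \cite[Theorem~1.3]{CJMS}. It is not needed for \eqref{eq_main1}.

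\begin{theorem}[Campos, Jenssen, Michelen, and Sahasrabudhe]\label{thm_graph}
If a graph on $M$ vertices has all degrees at most $\Delta$ and all codegrees at most $\Delta/(2\log\Delta)^7$, then it has an independent set of size at least
\[
(1-o(1))\,\frac{M\log\Delta}{\Delta},
\]
where $o(1)$ tends to $0$ as $\Delta\to\infty$.
\end{theorem}

\subsection{Isotropic convex bodies}

Let $K\subset\R^n$ be an origin-symmetric convex body and $\mu$ the uniform probability measure on $K$. We call $K$ isotropic if the covariance matrix of $\mu$ is the identity. Every $K$ has an isotropic linear image. We use the bounds on the isotropic constant and on the Poincar\'e constant from \cite{Klartag}.

\begin{theorem}[Klartag]\label{thm_Klartag}
If $n\ge2$ and $K\subset\R^n$ is isotropic, then $\vol K\ge(C\sqrt{\log n})^{-n}$ and
\[
\operatorname{Var}_\mu F\le C\log n\int\norm{\nabla F}^2\d\mu
\]
for every Lipschitz function $F:\R^n\to\R$.
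\end{theorem}

By a result of Gromov and Milman \cite{GromovMilman}, a Poincar\'e inequality with constant $\kappa^2$ implies that $\mu\{\vert F-\int F\d\mu\vert\ge s\}\le Ce^{-cs/\kappa}$ for $1$-Lipschitz $F$ and $s\ge0$. For $F=\norm{\cdot}$, we have $\int F^2\d\mu=n$ and therefore $\vert\int F\d\mu-\sqrt n\vert\le\kappa$. Consequently, for all sufficiently large $n$, every isotropic $K$ satisfies
\begin{equation}\label{eq_shell}
\vol K\ge(\log n)^{-n}\quad\text{ and }\quad
\mu\big\{x: \big\vert\norm x-\sqrt n\big\vert\ge s\big\}\le Ce^{-s/\log n}\ \text{ for } s\ge0.
\end{equation}

\section{Touching Translates and Projections}\label{sec_lift}

Let $n=d-1$. Write $\R^d=\R^n\times\R$, let $\pr:\R^d\to\R^n$ be the projection to the first factor, and set $e=(0,1)$. Passing to projections is also part of the arguments of Bourgain and Talata for convex bodies. The following version applies to all compact sets.

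\begin{proposition}\label{prop_lift}
Let $S,T\subset\R^d$ be compact sets with non-empty interior. If $\pr(T-S)$ has a $\pr(S-S)$-separated subset with $N$ elements, then $T$ is touched by $N$ pairwise disjoint translates of $S$.
\end{proposition}

\begin{proof}
Let $a\in\pr(T-S)$. Since $T-S$ is compact, it contains a point $\hat a$ with $\pr\hat a=a$ and maximal last coordinate. A translate $S+x$ meets $T$ precisely if $x\in T-S$. Hence $S+\hat a$ meets $T$, while
\begin{equation}\label{eq_slide}
(S+\hat a+\tau e)\cap T=\emptyset\quad\text{ for all }\tau>0.
\end{equation}
Let $z\in(S+\hat a)\cap T$. If $z$ were an interior point of $T$, then $z+\tau e$ would belong to the intersection in \eqref{eq_slide} for small $\tau>0$. If $z$ were an interior point of $S+\hat a$, then $z$ itself would belong to it. So $z$ is a boundary point of both sets, and $S+\hat a$ touches $T$.

Finally, if $a-b\notin\pr(S-S)$, then $\hat a-\hat b\notin S-S$, which means that $S+\hat a$ and $S+\hat b$ are disjoint.
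\end{proof}

\section{Separated Sets}\label{sec_separated}

Let $A,W\subset\R^n$ be Borel sets of finite positive measure with $W=-W$, and let $\mu$ be the uniform probability measure on $A$. For $x\in A$, set
\[
N(x)=A\cap(x+W).
\]
Given points $X_1,\dots,X_M\in A$, we join distinct indices $i$ and $j$ by an edge if $X_i-X_j\in W$. If the points are distinct, then independent sets of this graph are $W$-separated subsets of $A$.

For norms, estimates of the following type were proved in \cite{ABV} using the sharp Young inequality, and rearrangement was used for related probabilities by Gluskin and Milman \cite{GluskinMilman}.

\begin{proposition}\label{prop_basic}
Let $0<\theta<\pi/2$. If $\vol W\le(2\sin(\theta/2))^n\vol A$, then
\begin{equation}\label{eq_density}
\int\mu(N(x))\d\mu(x)\le p_n(\theta),
\end{equation}
and $A$ has a $W$-separated subset with at least $1/p_n(\theta)$ elements.
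\end{proposition}

\begin{proof}
After a dilation, $A^\star=\B$ and $W^\star\subseteq2\sin(\theta/2)\B$. So \eqref{eq_density} is Theorem \ref{thm_Riesz} with $E=F=A$.

Set $p=p_n(\theta)$ and choose $X_1,\dots,X_M$ independently with distribution $\mu$. These points are almost surely distinct, and the expected number of edges is at most $M(M-1)p/2$. By Tur\'an's theorem, $A$ has a $W$-separated subset with at least $M/(1+(M-1)p)$ elements. For large $M$, this number exceeds $\lceil1/p\rceil-1$.
\end{proof}

\section{A Codegree Criterion}\label{sec_criterion}

We keep the notation of Section \ref{sec_separated}. Given $0<p\le1$, we say that $x,y\in A$ are twins if
\[
\mu(N(x)\cap N(y))>n^{-10}p.
\]
The next result gains a logarithmic factor whenever twins are rare. The sampling argument follows \cite{CJMS} and \cite{Schildkraut}. Since $\mu(N(x))$ is not constant here, we first change the measure, using a penalized form of the variational problem of Motzkin and Straus \cite{MotzkinStraus}.

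\begin{proposition}\label{prop_criterion}
Let $n^{-n}\le p\le1$ and $e^{\sqrt n}\le D\le n^n$. Suppose that
\[
\int\mu(N(x))\d\mu(x)\le p,
\]
and that there is a Borel set $G\subseteq A$ with $\mu(G)\ge1-1/n$ such that
\begin{equation}\label{eq_twins}
\mu\{y\in G: x\text{ and }y\text{ are twins}\}\le\frac pD
\end{equation}
for every $x\in G$. Then $A$ has a $W$-separated subset with at least
\[
(1-o(1))\,\frac{\log D}p
\]
elements, where $o(1)$ depends only on $n$ and tends to $0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $n$ be large and set $q=(1+4/n)p$. First, we construct a probability measure $\nu$ on $G$ such that
\begin{equation}\label{eq_nu}
\nu\le2n\,\mu\quad\text{ and }\quad\nu(N(x))\le q\ \text{ for $\nu$-almost every }x.
\end{equation}
For $f\in L^2(G,\mu)$, define
\[
Qf(x)=\int_G\ind_W(x-y)f(y)\d\mu(y),\qquad J(f)=\int_G f\,Qf\d\mu+\frac pn\int_G f^2\d\mu.
\]
We minimize $J$ over all $f\ge0$ with $\int_G f\d\mu=1$. This set of functions is weakly closed, and minimizing sequences are bounded because $Q$ has a non-negative kernel. Since $Q$ is compact, $J$ is weakly lower semicontinuous along such sequences. Hence there is a minimizer $f$. Comparison with $\ind_G/\mu(G)$ gives
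\[
J(f)\le\frac p{\mu(G)^2}+\frac p{n\,\mu(G)}\le q.
\]
Let $\d\nu=f\d\mu$. If $\varphi$ is bounded and $\int\varphi\d\nu=0$, then $f(1+s\varphi)$ is admissible for small $\vert s\vert$, and differentiating at $s=0$ shows that $\int(Qf+\frac pnf)\varphi\d\nu=0$. Thus $Qf+\frac pnf$ is constant $\nu$-almost everywhere, and integration with respect to $\nu$ identifies the constant as $J(f)$. So $Qf\le q$ and $f\le nq/p\le2n$ hold $\nu$-almost everywhere, which proves \eqref{eq_nu}.

Next, set
\[
M=\Big\lfloor\frac D{n^2p}\Big\rfloor\quad\text{ and }\quad\Delta=\Big(1+\frac1n\Big)Mq=(1+o(1))\frac D{n^2},
\]
and choose $X_1,\dots,X_M$ independently with distribution $\nu$. They are almost surely distinct. We call an index $i$ bad if one of the following holds.
\begin{enumerate}
\item The degree of $i$ exceeds $\Delta$.
\item There is $j\ne i$ such that $X_i$ and $X_j$ are twins.
\item There is $j\ne i$ such that $X_i$ and $X_j$ are not twins and the codegree of $i$ and $j$ exceeds $k=n^{-8}\Delta$.
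\end{enumerate}
Given $X_i$, the degree of $i$ is binomial with mean at most $Mq$. By Chebyshev's inequality, the first event has probability at most $n^2/(Mq)=o(1)$. By \eqref{eq_twins} and \eqref{eq_nu}, the second event has probability at most $2nMp/D\le2/n$.

Given $X_i$ and $X_j$ that are not twins, the codegree is binomial with mean at most $2n^{-9}Mp\le2k/n$. By Chernoff's bound, it exceeds $k$ with probability at most $(2e/n)^k\le2^{-k}$. Since $M\le n^{2n}$ and $k\ge n^{-11}e^{\sqrt n}$, the third event has probability at most $M2^{-k}=o(1)$.

Hence there is a choice of distinct points with only $o(M)$ bad indices. After deleting these, we have a graph on $(1-o(1))M$ vertices with degrees at most $\Delta$ and codegrees at most $n^{-8}\Delta$. Since $\log\Delta\le n\log n$, we have $n^{-8}\le(2\log\Delta)^{-7}$ for large $n$. Theorem \ref{thm_graph} now gives an independent set of size at least
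\[
(1-o(1))\frac{M\log\Delta}\Delta=(1-o(1))\frac{\log D}p,
\]
where we used that $\log D\ge\sqrt n$.
\end{proof}

\section{Separated Subsets of Borel Sets}\label{sec_Borel}

We improve Proposition \ref{prop_basic} by a factor of order $n$ without any further assumption on the sets.

\begin{theorem}\label{thm_Borel}
Let $0<\theta<\pi/2$. If $A,W\subset\R^n$ are Borel sets of finite positive measure with $W=-W$ and $\vol W\le(2\sin(\theta/2))^n\vol A$, then $A$ has a $W$-separated subset with at least
\[
(1-o(1))\,\frac{n\log\cot(\theta/2)}{p_n(\theta)}
\]
elements, where $o(1)$ depends only on $n$ and $\theta$ and tends to $0$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Set $t=2\sin(\theta/2)$ and $p=p_n(\theta)$, and assume that $\vol A=\omega_n$. By \eqref{eq_density} and Markov's inequality, the set
\[
G=\{x\in A:\mu(N(x))\le np\}
\]
satisfies $\mu(G)\ge1-1/n$. Note that
\begin{equation}\label{eq_angles}
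\sin^2\theta+\Big(\frac{t^2}2\Big)^2=t^2\quad\text{ and }\quad\frac{\sin\theta}{t^2/2}=\cot(\theta/2)>1.
\end{equation}
Fix $b$ with $t^2/2<b<\sin\theta$. We claim that if $n$ is large in terms of $\theta$ and $b$, then the twins of each $x\in G$ form a set of $\mu$-measure at most $b^n$.

Otherwise, there are $x\in G$ and a Borel set $Y\subseteq A$ of twins of $x$ with $\vol Y=b^n\omega_n$. Set $a=(np)^{1/n}$. Then $N(x)^\star\subseteq a\B$, $Y^\star=b\B$ and $W^\star\subseteq t\B$. Theorem~\ref{thm_Riesz} gives
\begin{align*}
n^{-10}p\,\omega_n\vol Y
&\le\int_Y\vol{N(x)\cap(y+W)}\d y\\
&\le\int_{b\B}\int_{a\B}\ind_{t\B}(z-y)\d z\d y
=np\,\omega_n\vol Y\;\Prob\big(\norm{aU-bV}\le t\big),
\end{align*}
with $U$ and $V$ independent and uniformly distributed in $\B$. Thus
\begin{equation}\label{eq_contra}
\Prob\big(\norm{aU-bV}\le t\big)\ge n^{-11}.
\end{equation}

By Lemma \ref{lem_p}, we have $a\to\sin\theta$ as $n\to\infty$. By \eqref{eq_angles} and the choice of $b$, there is $\varepsilon\in(0,1)$ such that
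\[
(a^2+b^2)(1-\varepsilon)^2-2ab\,\varepsilon>t^2
\]
for all large $n$. So $\norm{aU-bV}\le t$ implies that $\norm U\le1-\varepsilon$ or $\norm V\le1-\varepsilon$ or $\langle U,V\rangle\ge\varepsilon$. A cap of $\B$ at distance $\varepsilon$ from the origin lies in a ball of radius $\sqrt{1-\varepsilon^2}$. Therefore the probability in \eqref{eq_contra} is at most $2(1-\varepsilon)^n+(1-\varepsilon^2)^{n/2}$. This contradicts \eqref{eq_contra} for large $n$ and proves the claim.

We apply Proposition \ref{prop_criterion} with $D=p/b^n$. By Lemma \ref{lem_p},
\[
\log D=(1+o(1))\,n\log\frac{\sin\theta}b,
\]
so $p$ and $D$ lie in the required ranges for large $n$. As $b$ can be taken arbitrarily close to $t^2/2$, the theorem follows from \eqref{eq_angles}.
\end{proof}

\section{Separated Subsets of Convex Bodies}\label{sec_convex}

In this section, $A=W=K$ is an origin-symmetric convex body in $\R^n$ and $p=p_n(\pi/3)$. The set
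\[
N(x)=\{z\in\R^n: z\in K,\ x-z\in K\}
\]
is then convex and symmetric about $x/2$. We show that for most $x$ it is concentrated near every hyperplane through its center. This forces twins to be close to each other. The proof uses a Gaussian weight that is almost constant on a thin shell, a device known from the study of isoperimetric constants (cf.~\cite{Bobkov}).

\begin{lemma}\label{lem_slab}
Let $n$ be sufficiently large, $K\subset\R^n$ isotropic, and $s=12\,n^{1/4}\log n$. There is a Borel set $G\subseteq K$ with $\mu(G)\ge1-1/n$ such that
\[
\mu\{z\in N(x):\langle z-x/2,u\rangle\ge s\}\le3n^{-11}p
\]
for every $x\in G$ and every unit vector $u$.
\end{lemma}

\begin{proof}
All convolutions are taken with respect to the measure $\d z/\vol K$, whose restriction to $K$ is $\mu$. Set $\lambda=1/(6\sqrt n\log n)$ and
\[
w(z)=\ind_K(z)\,e^{-\lambda(\norm z^2-n)},\qquad E=\{z\in K:\norm z>\sqrt n+30\log^2n\}.
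\]
Since $n-\norm z^2\le2\sqrt n\,\vert\norm z-\sqrt n\vert$, we have
\[
w(z)^{3/2}\le\exp\Big(\frac{\vert\norm z-\sqrt n\vert}{2\log n}\Big).
\]
Hence \eqref{eq_shell} implies that
\begin{equation}\label{eq_weights}
\int w^{3/2}\d\mu\le C\quad\text{ and }\quad\mu(E)\le Cn^{-30}.
\end{equation}
For $z\in K\setminus E$ and large $n$, we have $\norm z^2-n\le90\sqrt n\log^2n$, and so
\begin{equation}\label{eq_lower}
w(z)\ge n^{-15}.
\end{equation}

By Young's inequality \eqref{eq_Young} with $h=\ind_K$, together with \eqref{eq_weights} and \eqref{eq_p60},
\[
\int w*w\d\mu\le Cn^{1/2}p\quad\text{ and }\quad\int\ind_E*\ind_K\d\mu\le Cn^{1/2-20}p.
\]
Markov's inequality shows that, for large $n$, the set
\[
G=\{x\in K:(w*w)(x)\le n^2p,\ (\ind_E*\ind_K)(x)\le n^{-11}p\}
\]
satisfies $\mu(G)\ge1-1/n$.

Let $x\in G$, let $u$ be a unit vector, and set $Z=\{z\in N(x):\langle z-x/2,u\rangle\ge s\}$. Writing $z=x/2+\zeta$, we obtain from the parallelogram identity that
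\[
w(z)\,w(x-z)=c_x\ind_{N(x)-x/2}(\zeta)\,e^{-2\lambda\norm\zeta^2},
\]
where $c_x>0$ does not depend on $\zeta$. The set $N(x)-x/2$ is convex and origin-symmetric. By Pr\'ekopa's theorem \cite{Prekopa}, the integral of this function over the hyperplane $\langle\zeta,u\rangle=r$ has the form $e^{-2\lambda r^2}\varphi(r)$ with $\varphi$ even and log-concave. In particular, $\varphi$ is non-increasing on $[0,\infty)$, and
\[
\int_s^\infty e^{-2\lambda r^2}\varphi(r)\d r=\int_0^\infty e^{-2\lambda(r+s)^2}\varphi(r+s)\d r\le e^{-2\lambda s^2}\int_0^\infty e^{-2\lambda r^2}\varphi(r)\d r.
\]
Since $2\lambda s^2=48\log n$, it follows that
\begin{equation}\label{eq_tail}
\int_Z w(z)\,w(x-z)\d\mu(z)\le n^{-48}\,(w*w)(x)\le n^{-46}p.
\end{equation}

The points $z\in N(x)$ with $z\in E$ or $x-z\in E$ form a set of $\mu$-measure at most $2(\ind_E*\ind_K)(x)\le2n^{-11}p$. At all other points of $N(x)$, the integrand in \eqref{eq_tail} is at least $n^{-30}$ by \eqref{eq_lower}. Thus $\mu(Z)\le2n^{-11}p+n^{-16}p\le3n^{-11}p$.
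\end{proof}

\begin{theorem}\label{thm_body}
Every origin-symmetric convex body $K\subset\R^n$ has a $K$-separated subset with at least
\[
(1-o(1))\,\frac{n\log n}{4\,p_n(\pi/3)}
\]
elements, where $o(1)$ depends only on $n$ and tends to $0$ as $n\to\infty$.
\end{theorem}

\begin{proof}
The statement is invariant under linear transformations, so we may assume that $K$ is isotropic. Let $n$ be large and take $s$ and $G$ from Lemma \ref{lem_slab}.

Let $x,y\in G$ with $\norm{x-y}\ge4s$ and set $u=(y-x)/\norm{y-x}$. For every $z\in\R^n$,
\[
\langle z-x/2,u\rangle+\langle z-y/2,-u\rangle=\tfrac12\norm{x-y}\ge2s,
\]
so one of the two terms on the left is at least $s$. Applying Lemma \ref{lem_slab} to $x$ and $u$ and to $y$ and $-u$, we get
\[
\mu(N(x)\cap N(y))\le6n^{-11}p\le n^{-10}p.
\]
Hence $x$ and $y$ are not twins.

So the twins in $G$ of a point $x\in G$ lie in $x+4s\B$. By \eqref{eq_shell} and the estimate $\omega_n\le(2\pi e/n)^{n/2}$, their $\mu$-measure is at most
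\[
\delta=\Big(4s\sqrt{\frac{2\pi e}n}\,\log n\Big)^n=n^{-(1/4-o(1))n}.
\]
In view of \eqref{eq_density}, Proposition \ref{prop_criterion} applies with $D=p/\delta$. By Lemma \ref{lem_p}, we have $\log p=O(n)$ and therefore $\log D=(1/4-o(1))\,n\log n$.
\end{proof}

\section{Hadwiger Numbers: Proofs of Theorems \ref{thm_compact} and \ref{thm_convex}}

Let $S\subset\R^d$ be compact with non-empty interior. Set $n=d-1$ and
\[
A=W=\pr(S-S).
\]
This set is compact and origin-symmetric, and it has interior points in $\R^n$. By Proposition \ref{prop_lift} with $T=S$, every $W$-separated subset of $W$ has at most $H'(S)$ elements.

Since $2\sin(\pi/6)=1$, we may take $\theta=\pi/3$. Proposition \ref{prop_basic} gives $H'(S)\ge1/p_{d-1}(\pi/3)$, and \eqref{eq_main1} follows from \eqref{eq_p60}. Since $\cot(\pi/6)=\sqrt3$, Theorem \ref{thm_Borel} and \eqref{eq_p60} give \eqref{eq_main2}. This proves Theorem \ref{thm_compact}.

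If $S$ is convex, then $W$ is an origin-symmetric convex body in $\R^n$. Using Theorem~\ref{thm_body} in place of Theorem \ref{thm_Borel}, we obtain Theorem \ref{thm_convex}.

\section{Generalized Kissing Numbers and Spherical Codes}\label{sec_codes}

The same argument applies if the central set $T$ differs from $S$. Proposition \ref{prop_lift}, Theorem \ref{thm_Borel} and Lemma \ref{lem_p} immediately give the following result, where
\[
c_\theta=\frac{\sqrt{2\pi}\,\sin\theta\,\log\cot(\theta/2)}{2\cot(\theta/2)+\tan\theta}.
\]

\begin{theorem}\label{thm_two}
Let $0<\theta<\pi/2$, and let $S,T\subset\R^d$ be compact sets with non-empty interior such that
\[
\vol{\pr(S-S)}\le(2\sin(\theta/2))^{d-1}\,\vol{\pr(T-S)}.
\]
Then $T$ is touched by at least $(c_\theta-o(1))\,d^{3/2}(\sin\theta)^{-d}$ pairwise disjoint translates of $S$, where $o(1)$ depends only on $d$ and $\theta$.
\end{theorem}

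For normed spaces, we obtain an analogue of the bound for Euclidean spherical codes of Jenssen, Joos, and Perkins \cite{JJP}.

\begin{theorem}
Let $0<\theta<\pi/2$. The unit sphere of every $d$-dimensional normed space contains at least $(c_\theta-o(1))\,d^{3/2}(\sin\theta)^{-d}$ points with pairwise distances greater than $2\sin(\theta/2)$, where $o(1)$ depends only on $d$ and $\theta$.
\end{theorem}

\begin{proof}
Let $K\subset\R^d$ be the unit ball and $t=2\sin(\theta/2)$. By Theorem \ref{thm_Borel} and Lemma~\ref{lem_p}, the set $A=\pr K$ has a $tA$-separated subset of the stated size. For each of its points $a$, choose a boundary point $\hat a$ of $K$ with $\pr\hat a=a$. If $a-b\notin tA$, then $\hat a-\hat b\notin tK$, which completes the proof.
\end{proof}

\end{document}
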